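# The Noncommutative Geometry of the Landau Hamiltonian: A Short Proof of the First Connes' Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Sandoval built a spectral triple with compact resolvent for the algebra of continuous magnetic operators, and proved the first Connes' formula for it. We give a short, self-contained proof of their three main theorems. The Dirac operator is a direct sum of Landau–Dirac operators with masses $\sqrt m$, and each Dixmier trace to be computed becomes an ordinary trace in the limit of large mass. We also correct a factor $2$ in the form of the first Connes' formula that involves the trace per unit volume.

*Key words:* Landau Hamiltonian; spectral triple; Dixmier trace; first Connes' formula

*2020 Mathematics Subject Classification:* 81R60; 58B34; 81R15; 81V70

## 1 Introduction

In the theory of the quantum Hall effect of Bellissard, van Elst and Schulz-Baldes [3], two identities connect Connes' quantized calculus [6] with thermodynamic quantities. The first expresses the Dixmier trace of a squared quantized differential as the trace per unit volume of a squared gradient. It was proved in [3] for lattice models. De Nittis and Sandoval [7] obtained a continuous version, using a Dirac operator with compact resolvent. Our purpose is to simplify their proof.

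We start with the setting of [7]; details are in Section 2. Let $\ell>0$ be the magnetic length and $\{\psi_{n,m}\}$ the Laguerre basis of $L^2(\mathbb R^2)$, where $n$ labels the Landau level. This basis identifies $L^2(\mathbb R^2)$ with $\mathfrak h\otimes\mathfrak h$, where $\mathfrak h:=\ell^2(\mathbb N_0)$. The *magnetic operators* are those of the form $A=a\otimes\mathbf 1$. We consider three algebras
$$\mathscr S_B\subset\mathscr I_B\subset\mathscr C_B ,$$
in which $a$ has a rapidly decreasing matrix, is trace class, and is compact, respectively. They act on $\mathcal H_4:=L^2(\mathbb R^2)\otimes\mathbb C^4$ by $\rho(A):=A\otimes\mathbf 1_4$. The *magnetic Dirac operator* and its grading are
$$D_B:=\tfrac1{\sqrt2}\big(K_1\otimes\gamma_1+K_2\otimes\gamma_2+G_1\otimes\gamma_3+G_2\otimes\gamma_4\big),\qquad \chi:=\mathbf 1\otimes\gamma_1\gamma_2\gamma_3\gamma_4 .$$
Here $K_j$ and $G_j$ are the magnetic momenta and their duals, and the $\gamma_j$ are Hermitian Clifford generators. Put $|D_{B,\varepsilon}|:=(D_B^2+\varepsilon)^{1/2}$.

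**Theorem 1.1.** *With the representation $\rho$ and the grading $\chi$, the triple $(\mathscr S_B,\mathcal H_4,D_B)$ is a regular even spectral triple for $\mathscr C_B$, and $D_B$ has compact resolvent.*

The second result compares the Dixmier trace with the trace per unit volume $\mathcal T_B$.

**Theorem 1.2.** *For every $A\in\mathscr I_B$ and $\varepsilon>0$, the operator $|D_{B,\varepsilon}|^{-2}\rho(A)$ is measurable and*
$$\mathcal T_B(A)=\frac1{8\pi\ell^2}\operatorname{Tr}_{\rm Dix}\big(|D_{B,\varepsilon}|^{-2}\rho(A)\big).$$

In [7, Theorem 1.2] this is stated when $a$ is the product of a matrix with $\ell^1$ entries and a matrix with $\ell^2$ entries. Such products are trace class, so that statement is included.

For the main result, fix $\varepsilon>0$ and define
$$F_{B,\varepsilon}:=D_B|D_{B,\varepsilon}|^{-1},\qquad \mathrm d\rho(A):=[F_{B,\varepsilon},\rho(A)],\qquad \nabla_jA:=-\mathrm i[x_j,A].$$
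The canonical trace on $\mathscr I_B$ is $\tau(a\otimes\mathbf 1):=\operatorname{Tr}a$.

**Theorem 1.3 (first Connes' formula).** *Let $A_1,A_2\in\mathscr S_B$, and write $\nabla A_1^*\cdot\nabla A_2:=\sum_{j=1}^2(\nabla_jA_1)^*\nabla_jA_2$. The operator $T:=\mathrm d\rho(A_1)^*\,\mathrm d\rho(A_2)$ and the operator $\chi T$ are measurable, and*
$$\operatorname{Tr}_{\rm Dix}(T)=\frac2{\ell^2}\,\tau(\nabla A_1^*\cdot\nabla A_2)=4\pi\,\mathcal T_B(\nabla A_1^*\cdot\nabla A_2),\qquad \operatorname{Tr}_{\rm Dix}(\chi T)=0 .$$

This is [7, Theorem 3.15]. Its restatement as Theorem 1.3 in the introduction of [7] has $2\pi$ in place of $4\pi$, which is a slip (Remark 3.5).

The proof in [7] expands $T$ into four terms. Their summability rests on estimates in the ideal $\mathfrak S^{2^+}$, which in turn use the regularity computation. Three terms are shown to be negligible by spectral computations on matrix units, and the fourth is evaluated by a weighted trace formula for the harmonic oscillator. We know of no other proof for this spectral triple.

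None of those steps is needed here. We observe that
$$D_B\simeq\bigoplus_{m\ge0}\big(D_{\rm L}-\sqrt m\,\gamma_3\big),$$
where $D_{\rm L}$ is the massless Landau–Dirac operator. The algebra acts in the same way on every summand with $m\geq1$ and commutes with the mass term. The inequality $\sqrt{t+m}-\sqrt m\le t/(2\sqrt m)$ then shows that $\sqrt m$ times the $m$-th block of $\mathrm d\rho(A)$ converges in Hilbert–Schmidt norm to the commutator with $D_{\rm L}$. An elementary lemma turns this limit into the Dixmier trace. The argument uses neither regularity nor Theorem 1.2.

Several ingredients come from earlier work.

- The decomposition of the *algebra* along the second Laguerre index appears in [7, Proposition 2.11] and is exploited in [4]. We shift the index in two spinor components so that $D_B$ decomposes as well.
- Lemma 2.2 is a variant of the Fubini theorem for Dixmier traces of Aubrun, Sukochev and Zanin [1], and we borrow their finite-rank approximation.
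- Large-mass limits of Dirac operators are classical [14].
- Our proof of Theorem 1.1 is a condensed form of the one in [7].

The extension of Theorem 1.2 to all of $\mathscr I_B$ was left open in [7, Remark 2.29] and in [4], where residue and energy-shell formulas are proved on that ideal. It comes here at no extra cost, but is close to [1]. Related trace formulas are in [2, 5, 10, 13]. An analogue of Theorem 1.3 for the Moyal plane, with a Dirac operator whose resolvent is not compact, is in [12]. As in [7], we do not treat random potentials.

### Structure of the paper

Section 2 fixes the notation and proves one lemma on each of the two traces. Section 3 decomposes $D_B$ and proves the three theorems. Appendix A verifies the classical facts about the Laguerre basis that we use. No result of [7] is assumed.

## 2 Background material

### 2.1 The Laguerre basis and the magnetic operators

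The magnetic momenta and their duals are
$$K_1=-\mathrm i\ell\partial_1-\frac{x_2}{2\ell},\quad K_2=-\mathrm i\ell\partial_2+\frac{x_1}{2\ell},\quad G_1=-\mathrm i\ell\partial_2-\frac{x_1}{2\ell},\quad G_2=-\mathrm i\ell\partial_1+\frac{x_2}{2\ell}.$$
The operators $\mathfrak a^\pm:=(K_1\pm\mathrm iK_2)/\sqrt2$ and $\mathfrak b^\pm:=-(G_1\pm\mathrm iG_2)/\sqrt2$ are two commuting pairs of creation and annihilation operators. The Laguerre basis is
$$\psi_{n,m}:=\frac{(\mathfrak a^+)^n(\mathfrak b^+)^m}{\sqrt{n!\,m!}}\,\psi_{0,0},\qquad \psi_{0,0}(x):=\frac{\mathrm e^{-|x|^2/4\ell^2}}{\sqrt{2\pi}\,\ell}.$$
We identify $\psi_{n,m}$ with $|n\rangle\otimes|m\rangle\in\mathfrak h\otimes\mathfrak h$. Then $\mathfrak a^\pm$ and $\mathfrak b^\pm$ are the standard ladder operators of the first and second factor. The transition operators that generate $\mathscr C_B$ in [7] are $\Upsilon_{j\mapsto k}=|k\rangle\langle j|\otimes\mathbf 1$.

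We also regard $K_j$ as an operator on $\mathfrak h$. Its matrix is tridiagonal with entries $O(\sqrt n)$, so $[K_j,a]$ is rapidly decreasing whenever $a$ is. Since $x_1=\ell(K_2-G_1)$ and $x_2=\ell(G_2-K_1)$, and the $G_j$ act on the second factor, every $A=a\otimes\mathbf 1\in\mathscr S_B$ satisfies
$$\nabla_1A=-\mathrm i\ell\,[K_2,a]\otimes\mathbf 1,\qquad \nabla_2A=\mathrm i\ell\,[K_1,a]\otimes\mathbf 1. \tag{2.1}$$

### 2.2 The trace per unit volume

By definition, $\mathcal T_B(A)$ is the limit of $|\Lambda|^{-1}\operatorname{Tr}(1_\Lambda A1_\Lambda)$ along a Følner sequence of compact sets $\Lambda\nearrow\mathbb R^2$. We use the identity
$$\sum_{m\ge0}\big|(\xi\otimes|m\rangle)(x)\big|^2=\frac{\|\xi\|^2}{2\pi\ell^2},\qquad \xi\in\mathfrak h,\quad x\in\mathbb R^2, \tag{2.2}$$
which is Parseval's identity in disguise (Appendix A).

**Lemma 2.1.** *For $A\in\mathscr I_B$ one has $\mathcal T_B(A)=\tau(A)/(2\pi\ell^2)$.*

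*Proof.* By linearity we may assume $a=\sum_i\lambda_i|\xi_i\rangle\langle\xi_i|$ with $\lambda_i\ge0$ and $\|\xi_i\|=1$. Then (2.2) gives
$$\operatorname{Tr}(1_\Lambda A1_\Lambda)=\sum_{i,m}\lambda_i\int_\Lambda\big|(\xi_i\otimes|m\rangle)(x)\big|^2\,\mathrm dx=\frac{|\Lambda|}{2\pi\ell^2}\operatorname{Tr}a .\qquad\square$$

### 2.3 The Dixmier trace of a direct sum

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert–Schmidt norms. For compact $T$, let $\sigma_N(T)$ be the sum of the $N$ largest singular values. It is a norm, so
$$\sigma_N(T'+T'')\le\|T'\|_1+N\|T''\|. \tag{2.3}$$
The Dixmier ideal $\mathfrak S^{1^+}$ is defined by the condition $\sigma_N(T)=O(\log N)$.

We need only the following standard properties of a Dixmier trace $\operatorname{Tr}_\omega$ (see [6, Section IV.2] and [11, Section 7.5]). It is linear on $\mathfrak S^{1^+}$. For $T\ge0$ it equals $\lim_N\sigma_N(T)/\log N$ whenever this limit exists. For all $T\in\mathfrak S^{1^+}$,
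$$|\operatorname{Tr}_\omega T|\le\limsup_{N\to\infty}\frac{\sigma_N(T)}{\log N}. \tag{2.4}$$
An operator $T\in\mathfrak S^{1^+}$ is *measurable* if $\operatorname{Tr}_\omega T$ does not depend on $\omega$. The common value is $\operatorname{Tr}_{\rm Dix}T$.

**Lemma 2.2.** *Let $T=\bigoplus_{m\ge0}T_m$, where every $T_m$ is trace class and the $T_m$ with $m\ge1$ act on the same Hilbert space. If $mT_m\to X$ in trace norm, then $T$ is measurable and $\operatorname{Tr}_{\rm Dix}T=\operatorname{Tr}X$.*

*Proof.* By (2.4) we may discard $T_0$. Let $(Y_m)$ be bounded in trace norm and put $Y:=\bigoplus_{m\ge1}Y_m/m$. Splitting this sum at $m=N$ and using (2.3), we get
$$\sigma_N(Y)\le\sum_{m=1}^N\frac{\|Y_m\|_1}m+\sup_m\|Y_m\|_1 .$$
Hence $Y\in\mathfrak S^{1^+}$ and $|\operatorname{Tr}_\omega Y|\le\limsup_m\|Y_m\|_1$. In particular $T\in\mathfrak S^{1^+}$.

If $R$ is a rank-one orthogonal projection, the nonzero eigenvalues of $\bigoplus_mR/m$ are $1,\frac12,\frac13,\dots$, so its Dixmier trace is $1$. By linearity, $\operatorname{Tr}_\omega\bigoplus_mR/m=\operatorname{Tr}R$ for every $R$ of finite rank. Taking $Y_m=mT_m-R$ gives
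$$|\operatorname{Tr}_\omega T-\operatorname{Tr}R|\le\|X-R\|_1 .$$
Now let $R\to X$ in trace norm. $\square$

## 3 The magnetic spectral triple

### 3.1 Decomposition of the Dirac operator

All choices of the Clifford generators are unitarily equivalent. We take those of [7]:
$$\begin{aligned}\gamma_1\xi&=(\xi_4,\xi_3,\xi_2,\xi_1),&\gamma_2\xi&=\mathrm i(-\xi_4,\xi_3,-\xi_2,\xi_1),\\ \gamma_3\xi&=(\xi_3,-\xi_4,\xi_1,-\xi_2),&\gamma_4\xi&=\mathrm i(\xi_3,\xi_4,-\xi_1,-\xi_2).\end{aligned}$$
Then $\chi=\operatorname{diag}(1,1,-1,-1)$. On the linear span $\mathcal F$ of the basis vectors $\psi_{n,m}\otimes e_r$,
$$D_B=\begin{pmatrix}0&0&-\mathfrak b^+&\mathfrak a^-\\0&0&\mathfrak a^+&\mathfrak b^-\\-\mathfrak b^-&\mathfrak a^-&0&0\\ \mathfrak a^+&\mathfrak b^+&0&0\end{pmatrix}. \tag{3.1}$$

On $\mathcal K:=\mathfrak h\otimes\mathbb C^4$ define the Landau–Dirac operator
$$D_{\rm L}:=\tfrac1{\sqrt2}(K_1\otimes\gamma_1+K_2\otimes\gamma_2).$$
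It anticommutes with $\gamma_3$. Its square is $\operatorname{diag}(\mathfrak n+1,\mathfrak n,\mathfrak n+1,\mathfrak n)$, where $\mathfrak n:=\mathfrak a^+\mathfrak a^-$ is the number operator.

Put $\mathcal K_m:=\mathcal K$ for $m\ge1$, and $\mathcal K_0:=\{\xi\in\mathcal K:\xi_2=\xi_3=0\}$. Define isometries $J_m\colon\mathcal K_m\to\mathcal H_4$ by
$$J_m\xi:=\big(\xi_1\otimes|m\rangle,\ \xi_2\otimes|m-1\rangle,\ \xi_3\otimes|m-1\rangle,\ \xi_4\otimes|m\rangle\big),$$
with $|{-1}\rangle:=0$. They partition the basis of $\mathcal H_4$, and so identify $\mathcal H_4$ with $\bigoplus_{m\ge0}\mathcal K_m$.

**Proposition 3.1.** *Under this identification, $\chi$ acts on each block by the same matrix, $\rho(A)$ acts on each block as $\hat a:=a\otimes\mathbf 1_4$, and*
$$D_B=\bigoplus_{m\ge0}D_m,\qquad D_m:=D_{\rm L}-\sqrt m\,\gamma_3,\qquad D_m^2=D_{\rm L}^2+m. \tag{3.2}$$
*The operator $D_B$ is essentially self-adjoint on $\mathcal F$ and has compact resolvent.*

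*Proof.* The claims about $\chi$ and $\rho(A)$ are immediate. Formula (3.2) follows by applying (3.1) to $J_m\xi$, since $\mathfrak b^-|m\rangle=\sqrt m\,|m-1\rangle$ and $\mathfrak b^+|m-1\rangle=\sqrt m\,|m\rangle$.

On finite sequences, the symmetric operator $D_m$ commutes with its square, which is diagonal with multiplicities at most $4$. So $D_m$ is an orthogonal sum of Hermitian matrices, and $D_B$ has an orthonormal basis of eigenvectors in $\mathcal F$. The squared eigenvalues are integers, and the integer $j$ occurs only in the blocks $m\le j$. Hence the eigenvalues tend to infinity in modulus. $\square$

Since $D_B$ is symmetric on Schwartz functions, that larger domain gives the same closure.

### 3.2 Regularity

Regularity means that $\rho(\mathscr S_B)$ and $[D_B,\rho(\mathscr S_B)]$ lie in the domain of every power of the derivation $\delta:=[\,|D_{B,\varepsilon}|,\cdot\,]$. We allow any $\varepsilon\ge0$ here.

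*Proof of Theorem 1.1.* Rapidly decreasing matrices form a dense $*$-subalgebra of the compact operators. It is stable under holomorphic functional calculus. Indeed, if $f(0)=0$, write $f(z)=f'(0)z+zg(z)z$ and note that
$$|\langle k|\,a\,g(a)\,a\,|j\rangle|\le\|g(a)\|\,\big\|a^*|k\rangle\big\|\,\big\|a|j\rangle\big\| .$$

The involution $\chi$ commutes with $\rho(A)$ and anticommutes with $D_B$. For $A\in\mathscr S_B$, the operator $\rho(A)$ maps the core $\mathcal F$ into the domain of $D_B$, and on this core
$$[D_B,\rho(A)]=\tfrac1{\sqrt2}\sum_{j=1}^2([K_j,a]\otimes\mathbf 1)\otimes\gamma_j\ \in\ \mathscr S_B\otimes\mathrm{Mat}_4(\mathbb C).$$
Thus $\rho(A)$ preserves the domain of $D_B$, and the commutator is bounded.

It remains to show that $\mathscr S_B\otimes\mathrm{Mat}_4(\mathbb C)$ lies in the domain of every $\delta^p$. By (3.2), $D_B^2$ has eigenvalue $n+m+c_r$ on $\psi_{n,m}\otimes e_r$, where $(c_r)=(1,1,2,0)$. Let $U:=\Upsilon_{j\mapsto k}\otimes|e_r\rangle\langle e_s|$. Then $\delta^p(U)$ sends $\psi_{j,m}\otimes e_s$ to
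$$\Big(\sqrt{k+m+c_r+\varepsilon}-\sqrt{j+m+c_s+\varepsilon}\Big)^p\,\psi_{k,m}\otimes e_r$$
and annihilates the other basis vectors. Since $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$, we get $\|\delta^p(U)\|\le(|k-j|+2)^{p/2}$. These bounds are summable against rapidly decreasing coefficients, and $\delta$ is norm-closed. This proves regularity. $\square$

### 3.3 Measurability properties

From now on $\varepsilon>0$ and $H:=D_{\rm L}^2+\varepsilon$.

*Proof of Theorem 1.2.* By Proposition 3.1, the blocks of $|D_{B,\varepsilon}|^{-2}\rho(A)$ are the trace-class operators $(H+m)^{-1}\hat a$. The contractions $m(H+m)^{-1}$ converge strongly to $\mathbf 1$. Approximating $\hat a$ by finite-rank operators, we see that $m(H+m)^{-1}\hat a\to\hat a$ in trace norm. Lemmas 2.2 and 2.1 now give
$$\operatorname{Tr}_{\rm Dix}\big(|D_{B,\varepsilon}|^{-2}\rho(A)\big)=\operatorname{Tr}\hat a=4\tau(A)=8\pi\ell^2\,\mathcal T_B(A).\qquad\square$$

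**Remark 3.2.** Let $Q_B:=\mathfrak a^+\mathfrak a^-+\mathfrak b^+\mathfrak b^-+1$ be the harmonic oscillator and let $\lambda>-1$. The blocks of $(Q_B+\lambda)^{-1}A$ along the second factor are $(\mathfrak n+m+\lambda)^{-1}a$ with $m\ge1$. The same argument therefore gives $\operatorname{Tr}_{\rm Dix}((Q_B+\lambda)^{-1}A)=\tau(A)$ for all $A\in\mathscr I_B$. This is the form in which the question is posed in [4, 7].

### 3.4 The first Connes' formula

The blocks of $F_{B,\varepsilon}$ are the self-adjoint contractions $F_m:=D_m(H+m)^{-1/2}$.

**Lemma 3.3.** *If $a$ is rapidly decreasing, then $\sqrt m\,[F_m,\hat a]\to[D_{\rm L},\hat a]$ in Hilbert–Schmidt norm as $m\to\infty$.*

*Proof.* For $m\ge1$ consider the self-adjoint operator
$$E_m:=D_m-\sqrt m\,F_m=F_m\big(\sqrt{H+m}-\sqrt m\big).$$
Since $0\le\sqrt{t+m}-\sqrt m\le t/(2\sqrt m)$ for $t\ge0$, we have $\|E_m\xi\|\le\|H\xi\|/(2\sqrt m)$ on the domain of $H$. The mass term commutes with $\hat a$, so on finite sequences
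$$[D_{\rm L},\hat a]-\sqrt m\,[F_m,\hat a]=[E_m,\hat a]=E_m\hat a-(E_m\hat a^*)^* .$$
The Hilbert–Schmidt norm of the right-hand side is at most
$$\frac{\|H\hat a\|_2+\|H\hat a^*\|_2}{2\sqrt m}.$$
The numerator is finite, because $H$ is diagonal with entries $O(n)$ and $a$ is rapidly decreasing. $\square$

*Proof of Theorem 1.3.* The blocks of $T$ are $T_m=[F_m,\hat a_1]^*[F_m,\hat a_2]$. They are trace class because $\hat a_1$ is. By Lemma 3.3 and the inequality $\|YZ\|_1\le\|Y\|_2\|Z\|_2$,
$$mT_m\ \longrightarrow\ X:=[D_{\rm L},\hat a_1]^*[D_{\rm L},\hat a_2]=\frac12\sum_{i,j=1}^2[K_i,a_1]^*[K_j,a_2]\otimes\gamma_i\gamma_j$$
in trace norm. By Lemma 2.2, $T$ and $\chi T$ are measurable, with Dixmier traces $\operatorname{Tr}X$ and $\operatorname{Tr}(\chi X)$.

Since $\operatorname{Tr}(\gamma_i\gamma_j)=4\delta_{ij}$, formula (2.1) and Lemma 2.1 give
$$\operatorname{Tr}X=2\sum_{j=1}^2\operatorname{Tr}\big([K_j,a_1]^*[K_j,a_2]\big)=\frac2{\ell^2}\,\tau(\nabla A_1^*\cdot\nabla A_2)=4\pi\,\mathcal T_B(\nabla A_1^*\cdot\nabla A_2).$$
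For $i,j\in\{1,2\}$, the matrix $\chi\gamma_i\gamma_j$ anticommutes with $\gamma_3$ and so is traceless. Hence $\operatorname{Tr}(\chi X)=0$. $\square$

**Remark 3.4 (second Connes' formula).** The matrix $\Gamma:=\mathrm i\gamma_1\gamma_2$ is diagonal, so it also preserves the blocks. For $A_0,A_1,A_2\in\mathscr S_B$, Lemmas 3.3 and 2.2 give in the same way
$$\begin{aligned}\operatorname{Tr}_{\rm Dix}\big(\Gamma\rho(A_0)\,\mathrm d\rho(A_1)\,\mathrm d\rho(A_2)\big)&=\operatorname{Tr}\big(\Gamma\hat a_0[D_{\rm L},\hat a_1][D_{\rm L},\hat a_2]\big)\\&=\frac{2\mathrm i}{\ell^2}\,\tau\big(A_0(\nabla_1A_1\nabla_2A_2-\nabla_2A_1\nabla_1A_2)\big).\end{aligned}$$
This recovers the second Connes' formula of [8].

**Remark 3.5 (the constant).** The factor $2/\ell^2$ agrees with [7, Theorem 3.15], and Lemma 2.1 agrees with [7, Remark 2.24]. Together they force the constant $4\pi$. For example, take $A_1=A_2=|0\rangle\langle0|\otimes\mathbf 1$, the lowest Landau projection. Then $\|[K_j,a_1]\|_2=1$ for $j=1,2$, so $\operatorname{Tr}_{\rm Dix}T=4$ and $\mathcal T_B(\nabla A_1^*\cdot\nabla A_1)=1/\pi$. The prefactor $1/(2\pi)$ in [7, Theorem 1.3] must therefore be read as $1/(4\pi)$.

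## A The Laguerre basis and the Fourier–Wigner transform

The following argument is classical [9, Chapter 1]. For a function $\Phi(s,u)$ on $\mathbb R^2$ set
$$(W\Phi)(x):=\frac1{\sqrt{2\pi}\,\ell}\int_{\mathbb R}\mathrm e^{\mathrm itx_1/\ell}\,\Phi\Big(t-\frac{x_2}{2\ell},\,t+\frac{x_2}{2\ell}\Big)\,\mathrm dt .$$
This is a linear change of variables followed by a partial Fourier transform. It is unitary on $L^2(\mathbb R^2)$ and preserves the Schwartz space. Differentiation and integration by parts give
$$W^*K_1W=s,\qquad W^*K_2W=\mathrm i\partial_s,\qquad W^*G_1W=-\mathrm i\partial_u,\qquad W^*G_2W=u .$$

Let $\phi_n$ be the Hermite functions. A Gaussian integral gives $W(\phi_0\otimes\phi_0)=\psi_{0,0}$. Applying the creation operators, we obtain
$$\psi_{n,m}=(-\mathrm i)^mW(\phi_n\otimes\phi_m).$$
So the $\psi_{n,m}$ form an orthonormal basis, on which $\mathfrak a^\pm$ and $\mathfrak b^\pm$ act as stated in Section 2.1.

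For $\xi\in\mathfrak h$ put $f:=\sum_n\langle n|\xi\rangle\,\phi_n$ and $f_x(u):=\mathrm e^{\mathrm i(u-x_2/2\ell)x_1/\ell}f(u-x_2/\ell)$. Then
$$(\xi\otimes|m\rangle)(x)=\frac{(-\mathrm i)^m}{\sqrt{2\pi}\,\ell}\int_{\mathbb R}f_x(u)\,\phi_m(u)\,\mathrm du .$$
Since $\|f_x\|=\|\xi\|$, Parseval's identity in $m$ gives (2.2).
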